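\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage{typearea}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{addendum}{Addendum}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\but{\setminus}
\def\phi{\varphi}
\def\emptyset{\varnothing}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\D{\mathcal{D}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\bbo{\bar{\bar\omega}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Satellitable link invariants of the least exponent and type}
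\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A link invariant is {\it $k$-cableable} (resp.\ {\it $k$-satellitable}) if it is multiplied by $p^k$ whenever a component
is replaced by a cable (resp.\ a satellite) of winding number $p$.
Solving a problem of Akhmetiev, Melikhov constructed for each $m\ge3$ an $(m+1)$-satellitable invariant of $m$-component links,
of type $1+m(m+1)/2$, which the linking numbers do not determine.

We show that the true threshold for the exponent is $3$.
If $k\le2$, every rational $k$-cableable finite type invariant is a polynomial in the linking numbers.
If $k,m\ge3$ and $km$ is even, the Conway polynomial yields an integer $k$-satellitable invariant which the linking numbers do not determine
and whose type $km/2+1$ is the least possible; for $k\ge4$ it is not even determined by the proper sublinks.
Thus for even $m\ge4$ the least type of a solution to Akhmetiev's problem is $3m/2+1$.
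For odd $m\ge3$ it is $2m+1$ among the invariants that do not distinguish a link from its reverse.
We also find the least type for odd $k\ge5$ and odd $m\ge7$, and prove Melikhov's conjecture that
his own invariant is never determined by the proper sublinks.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

All links below are smooth, ordered and oriented, and lie in $S^3$. All invariants take values in $\Q$.
For a link $L=(K_1,\dots,K_m)$ we write $l_{ij}=\lk(K_i,K_j)$, and $L_S$ is the sublink indexed by $S\subset[m]=\{1,\dots,m\}$.

\subsection{Cableable and satellitable invariants}
We follow the terminology of \cite{Me}.
Take disjoint tubular neighborhoods $T_i$ of the $K_i$, and in each $T_i$ a knot $K_i'$ homologous there to $p_iK_i$.
The link $L'=(K_1',\dots,K_m')$ is a {\it $(p_1,\dots,p_m)$-satellite} of $L$.
It is a {\it cabling} of $L$ if each $p_i\ne0$ and each $K'_i$ is the $(p_i,q_i)$-cable of $K_i$ for some $q_i$.
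An invariant $v$ is {\it $k$-cableable}, where $k\ge0$ is an integer, if
\[v(L')=(p_1\cdots p_m)^k\,v(L)\]
for all cablings. It is {\it $k$-satellitable}, where $k\ge1$, if the same holds for all satellites, including those with some $p_i=0$.
We refer to $k$ as the {\it exponent}.

\begin{example}\label{weights}
Let $e_1,\dots,e_m$ be the standard basis of $\Z^m$, and let $e_S=\sum_{i\in S}e_i$.
Let us grade the polynomials in the $l_{ij}$ by giving $l_{ij}$ the {\it weight} $e_i+e_j$.
Every polynomial of weight $ke_{[m]}$, $k\ge1$, is a $k$-satellitable invariant of type $km/2$.
\end{example}

\begin{example}\label{reverse}
Let $-L$ be $L$ with all orientations reversed. It is a cabling of $L$, so every $k$-cableable invariant satisfies $v(-L)=(-1)^{km}v(L)$.
In particular, if $km$ is odd, then $v$ vanishes on all invertible links.
\end{example}

\subsection{Akhmetiev's problem}
Let us call an invariant {\it essential} if it is not a function of the $l_{ij}$.
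The search for higher analogues of the helicity of a magnetic field led P.~M.~Akhmetiev to the problem of finding essential
cableable finite type invariants; see \cite{Me} for the history and for an account of his analytic approach in the case $m=3$.

S.~A.~Melikhov \cite[Theorem 1]{Me} constructed for each $m\ge3$ an essential $(m+1)$-satellitable invariant $\bbo$
of type $1+\frac{m(m+1)}2$.
It is a polynomial in the coefficients $c_0$, $c_1$ of the Conway polynomial $\nabla_L=z^{m-1}(c_0+c_1z^2+\dots)$
and in the same coefficients of the sublinks.
He showed that $\bbo$ is integral for $m=3$ and is not determined by the proper sublinks for $m=3,4$.
More recently he gave a geometric description of Akhmetiev's $3$-component invariant and suggested that it may be the simplest cableable finite type invariant
after the linking number \cite{Me2}.

Let $n(m,k)$ be the least type of an essential $k$-cableable invariant of $m$-component links, with $n(m,k)=\infty$
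if there is no such invariant of finite type.
By \cite[Corollary 1.27]{Me} (see also Corollary \ref{struts} below)
\begin{equation}\label{lower}
n(m,k)>km/2,
\end{equation}
so the type of $\bbo$ is optimal for its exponent.
This leaves open which exponents occur, and hence how small the type of a solution can be.

\subsection{The least exponent and the least type}

\begin{mainthm}\label{main}
(a) If $k\le2$, then for every $m$ each $k$-cableable finite type invariant is a polynomial in the $l_{ij}$. Thus $n(m,k)=\infty$.

(b) If $k\ge3$, $m\ge3$ and $km$ is even, then $n(m,k)=\frac{km}2+1$.

(c) If $k\ge5$ and $m\ge7$ are odd, then $n(m,k)=\frac{km+1}2$.

(d) $n(3,3)\ge7$.

\noindent
In (b) and (c) the minimum is attained by a $\Z$-valued $k$-satellitable invariant $v_{m,k}$.
\end{mainthm}

\begin{addendum}\label{properties}
In the case (b) the invariant $v_{m,k}$ can be chosen so that

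(i) it is of colored type $1$;\footnote{That is, its extension to singular links vanishes on those with two double points,
both of which are self-intersections of components.}

(ii) it is a polynomial in the coefficients $c_0$, $c_1$ of the link and of its sublinks;

(iii) it cannot be made invariant under link homotopy by adding an invariant of type $km/2$;

(iv) if $k\ge4$ or $m=4$, it is not determined by the isotopy classes of the proper sublinks.
\end{addendum}

The proofs are distributed as follows.
\begin{itemize}
\item The invariants of part (b) are constructed in \S\S\ref{conway}--\ref{cycles}. They satisfy (i) and (ii) by Theorem \ref{balanced},
and (iii) and (iv) by Corollary \ref{nontrivial}. By (iii) they are essential, and then (b) follows from \eqref{lower}.
\item Part (a) is proved in \S\ref{small}, using a criterion obtained in \S\ref{kontsevich}.
\item Part (d) is proved in \S\ref{three}.
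\item Part (c) is proved in \S\ref{odd}. It builds on a construction of X.-S.~Lin \cite{Lin}.
\end{itemize}

\begin{corollary}\label{optimal}
Consider the essential cableable finite type invariants of $m$-component links, where $m\ge3$.

(a) If $m$ is even, their least exponent is $3$ and their least type is $\frac{3m}2+1$.

(b) If $m$ is odd, then among those satisfying $v(-L)=v(L)$ the least exponent is $4$ and the least type is $2m+1$.

(c) None of them is of type $6$. So for $m=3$ and for $m=4$ their least type is $7$.
\end{corollary}

\begin{proof}
By Theorem \ref{main}(a) the exponent is at least $3$, and in (b) it is even by Example \ref{reverse}.
Now apply \eqref{lower} and Theorem \ref{main}(b,d).
\end{proof}

Thus among links of at least three components Melikhov's suggestion is correct as far as the type is concerned.
The exponent $4$ of the $3$-component invariant, however, is not the least one.

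\subsection{Explicit formulas}
In \S\ref{conway} we define an invariant $w(L)\in\frac1{12}\Z$ as a coefficient of a renormalized Conway potential function.
Formula \eqref{recursion} computes it from one-variable Conway polynomials. Let us write $w_S=w(L_S)$.

\begin{addendum}\label{explicit}
For a $4$-component link let $A=l_{12}l_{34}$, $B=l_{13}l_{24}$ and $C=l_{14}l_{23}$. Then
\[\tfrac1{12}v_{4,3}=(A-B)\,w_{1234}-2(B+C)\big(l_{34}^2w_{12}+l_{12}^2w_{34}\big)+2(A+C)\big(l_{24}^2w_{13}+l_{13}^2w_{24}\big).\]
\end{addendum}

This is Proposition \ref{cubic}.
The invariants $v_{m,4}$ are obtained by differentiating a hyperdeterminantal relation among the principal minors of the linking matrix
(Proposition \ref{quartic}). For $m=3$ this gives a multiple of $\bbo$.

\begin{remark}
For $m\ge5$ an essential $4$-satellitable invariant can also be obtained by multiplying $\bbo(K_1,K_2,K_3)$ by a suitable monomial
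in the linking numbers of the other components. The point of $v_{m,4}$ is that it has property (iv).
\end{remark}

\subsection{Proper sublinks}
The links that we use for (iv) also settle \cite[Conjecture 1.19]{Me}, which was known for $m=3,4$.

\begin{mainthm}\label{conjecture}
For every $m\ge3$ there exist two $m$-component links whose corresponding proper sublinks are isotopic and on which $\bbo$ takes different values.
\end{mainthm}

This is proved in \S\ref{chains}.
We also find that $12\,\bbo$ is integral for all $m$, whereas $\bbo$ itself is not integral for $m=5$ (Remark \ref{denominator}).

\subsection{The remaining cases}
For satellitable invariants the hypothesis $m\ge3$ is necessary. Hence when $km$ is even, an essential $k$-satellitable
finite type invariant exists if and only if $k\ge3$ and $m\ge3$.

\begin{proposition}
A $k$-satellitable finite type invariant $v$ is zero if $m=1$, and is a constant multiple of $l_{12}^k$ if $m=2$.
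\end{proposition}

\begin{proof}
Every knot is a $0$-satellite of the unknot, which settles the case $m=1$. Let $m=2$ and let $v$ be of type $n$.
Tying a local knot produces a $(1,1)$-satellite, so it preserves $v$.
Knots up to $C_{n+1}$-moves form a group under connected sum, and $C_{n+1}$-moves preserve type $n$ invariants of links \cite[\S\S5--6]{Hab}.
By general position the claspers for $K_2$ can be chosen disjoint from $K_1$.
So $K_2$ can be unknotted without changing $v$ and $l_{12}$.
After that the link is an $(l_{12},1)$-satellite of the Hopf link.
\end{proof}

For $m\ge3$ we do not determine $n(m,k)$ when $km$ is odd and either $k=3$, or $k\ge5$ and $m\le5$.
We also do not know whether (iv) can be achieved for $k=3$ and even $m\ge6$.
The hypothesis $v(-L)=v(L)$ in Corollary \ref{optimal}(b) would be removed by a negative answer to the following question.

\begin{problem}
Is there a nonzero $3$-cableable finite type invariant of links with an odd number of components?
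\end{problem}

\section{Conway potential function}\label{conway}

Let $\Omega_L(x_1,\dots,x_m)$ be the Conway potential function \cite{Ha}, normalized as in \cite{Me}. Let
\[F_L(h_1,\dots,h_m)=\Omega_L(e^{h_1/2},\dots,e^{h_m/2}),\qquad y_i=\sum_{j\ne i}l_{ij}h_j,\]
\[\sigma(y)=\frac{\sinh(y/2)}{y/2}=1+\frac{y^2}{24}+\dots\]
For $m\ge2$, $F_L$ is a power series, and we denote by $\omega(L)$ its coefficient at $h_1\cdots h_m$.
Conway's variables are $z_i=h_i\sigma(h_i)=h_i+O(h_i^3)$, so this is the invariant $\omega$ of \cite{Me}.
We need the following known facts; see \cite[\S3, Theorems 5.1 and 5.3, Proposition 11.3(a)]{Me} and the references there.

\begin{enumerate}
\item[(C1)] The degrees of all terms of $F_L$ have the parity of $m$, and $F_L(h,\dots,h)=\nabla_L(z)/z$, where $z=h\sigma(h)$.
\item[(C2)] (Torres formula.) If $m\ge2$, then $F_L|_{h_i=0}=y_i\sigma(y_i)F_{L\but K_i}$.
\item[(C3)] Up to terms of degree $\ge m$, $F_L$ equals $\sum_T\prod_{\{i,j\}\in T}l_{ij}\prod_ih_i^{\deg_T(i)-1}$,
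the sum being over all trees $T$ with vertex set $[m]$.
\item[(C4)] $\omega$ is of type $m+1$. Under a positive self-intersection of $K_i$ with smoothed lobes $K_{i'}$, $K_{i''}$ it jumps by
$\sum l_{i'j_1}l_{j_1j_2}\cdots l_{j_{m-1}i''}$, the sum being over all orderings $(j_1,\dots,j_{m-1})$ of $[m]\but\{i\}$.
\end{enumerate}

For $a\ne b$ let $P_{ab}=\sum l_{aj_1}l_{j_1j_2}\cdots l_{j_{m-2}b}$, summed over all orderings of $[m]\but\{a,b\}$.
By (C3) this is the coefficient of $F_L$ at $\prod_{i\ne a,b}h_i$.

Let us set
\[\hat F_L=\frac{F_L}{\sigma(y_1)\cdots\sigma(y_m)}\]
and define $w(L)$ to be the coefficient of $\hat F_L$ at $h_1\cdots h_m$.
For a knot, (C1) gives $w(K)=c_1(K)-\frac1{24}$. For $m\ge2$ we get
\begin{equation}\label{w-omega}
w(L)=\omega(L)-\frac1{12}\sum_{a<b}P_{ab}\sum_{i\ne a,b}l_{ia}l_{ib}.
\end{equation}
The correction term is a polynomial of degree $m+1$ in the $l_{ij}$, so (C4) holds for $w$ as well.
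This term already occurs in \cite[Lemma 11.1]{Me}, which in our notation reads
\begin{equation}\label{melikhov}
\bbo(L)=\lambda\,w(L)-\sum_{a<b}\frac\lambda{l_{ab}}P_{ab}\,w(K_a,K_b),\qquad\text{where }\lambda=\prod_{i<j}l_{ij}.
\end{equation}

For $U\subset[m]$ let $\Delta_U$ be the determinant of the $U\times U$ matrix with diagonal entries $y_i$ and with $(i,j)$ entry $-l_{ij}h_j$
for $i\ne j$ (so $\Delta_\emptyset=1$).
Let $\delta_U\in\Z[l_{ij}]$ be its value at $h_1=\dots=h_m=1$, and let $d_i=\sum_{j\ne i}l_{ij}$.

\begin{proposition}\label{integral}
For $m\ge2$
\begin{equation}\label{recursion}
\sum_{|S|\ge2}\delta_{[m]\but S}\,w(L_S)=c_1(L)-c_0(L)\sum_ic_1(K_i)+\frac{c_0(L)}{24}\Big(2m-2-\sum_id_i^2\Big).
\end{equation}
Consequently $12w(L)\in\Z$, and $w(L)$ is a polynomial in the coefficients $c_0$, $c_1$ of $L$ and of its sublinks.
\end{proposition}

This is a closed form of \cite[Theorem 9.1]{Me}.

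\begin{proof}
Let us show by induction on $m\ge1$ that the degree $m$ part of $\hat F_L$ equals
\[\sum_{S\ne\emptyset}w(L_S)\,\Delta_{[m]\but S}\prod_{j\in S}h_j.\]
For $m=1$ this is the definition of $w$. Let $m\ge2$.
By (C2), $\hat F_L|_{h_i=0}=y_i\hat F_{L\but K_i}$.
If $h_i=0$ and $i\in U$, then the $i$th column of the matrix defining $\Delta_U$ has no nonzero entries other than $y_i$.
So the displayed sum obeys the same recursion, and the two sides agree on each hyperplane $h_i=0$.
It remains to compare their coefficients at $h_1\cdots h_m$.
If $S\ne[m]$ and we set $h_j=0$ for all $j\in S$, then the matrix defining $\Delta_{[m]\but S}$ has zero row sums.
Hence only $S=[m]$ contributes to this coefficient, and it contributes $w(L)$.

Now let all $h_i$ equal $h$. By (C1) the coefficient of $\hat F_L(h,\dots,h)$ at $h^m$ is
$c_1(L)+\frac1{24}c_0(L)\big(m-2-\sum_id_i^2\big)$.
By (C3) and the matrix-tree theorem $\delta_{[m]\but\{i\}}=c_0(L)$, so the one-element sets $S$ contribute
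$c_0(L)\sum_i\big(c_1(K_i)-\frac1{24}\big)$. This proves \eqref{recursion}.
The last assertion follows by induction on $m$, since $\sum_id_i^2\equiv\sum_id_i\equiv0\pmod2$ and $l_{ij}=c_0(K_i,K_j)$.
\end{proof}

\begin{remark}\label{denominator}
By \eqref{melikhov} we get $12\,\bbo\in\Z$; the denominator obtained in \cite{Me} is $2^{m-1}\cdot3$.
The factor $3$ is needed. Let $m=5$, and let $l_{ij}$ be $-1$ on the sides of a pentagon and $1$ on its diagonals.
Then each inner sum in \eqref{w-omega} is $-1$. Of the $60$ Hamiltonian paths exactly $20$ contain an odd number of sides,
so $\sum_{a<b}P_{ab}=20$ and $w(L)=\omega(L)+\frac53$.
Since $\omega$ takes values in $\Z[\frac12]$ and equals $w$ on two-component links, $\bbo(L)\notin\Z[\frac12]$.
\end{remark}

\section{Satellites}\label{satellites}

For $S\subset[m]$ with $|S|\ge2$ let
\[H_S=\sum_\pi\prod_{i\in S}l_{i\pi(i)},\]
where $\pi$ runs over the permutations of $S$ that consist of a single cycle.
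These are the {\it cycle-sums} of the linking matrix \cite{LS}.
For instance, $H_{12}=l_{12}^2$ and $H_{123}=2l_{12}l_{13}l_{23}$. The weight of $H_S$ is $2e_S$.
Let us note that $H_{[m]}=\sum_{j\ne i}l_{ij}P_{ij}$ for every $i$.

Let $m\ge2$, and let $L'$ be obtained from $L$ by replacing one component $K_i$ with a satellite of winding number $p\in\Z$.
Re-embed $T_i$ in $S^3$ as an unknotted solid torus, preserving the zero framing.
The image of $K_i'$ and the core of the complementary solid torus form a two-component link $J$, the {\it pattern}.
Its second component is unknotted, and is oriented as a meridian of $K_i$, so that $\lk(J)=p$.
Cimasoni's splice formula \cite{Ci} gives
\begin{equation}\label{splice}
F_{L'}(h_1,\dots,h_m)=F_L(h_1,\dots,ph_i,\dots,h_m)\,F_J(h_i,y_i),
\end{equation}
where $y_i$ is computed for $L$.

\begin{proposition}\label{w-satellite}
$w(L')=p^2w(L)+\omega(J)\,H_{[m]}(L)$.
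\end{proposition}

\begin{proof}
In passing from $L$ to $L'$ the form $y_i$ is multiplied by $p$, and in the other forms $y_j$ the variable $h_i$ is replaced by $ph_i$.
Hence by \eqref{splice}
\[\hat F_{L'}=\hat F_L(h_1,\dots,ph_i,\dots,h_m)\,u(h_i,y_i),\qquad\text{where }u(h,y)=F_J(h,y)\frac{\sigma(y)}{\sigma(py)}.\]
By (C1) the series $u$ has only terms of even degrees. For the unknot $F=1/\big(y\sigma(y)\big)$, so (C2) yields $u(0,y)=p$.
Therefore $u=p+\alpha h^2+\omega(J)hy+(\text{terms of degree}\ge4)$ for some $\alpha$.

The series $\hat F_L$ begins in degree $m-2$, where it agrees with $F_L$.
So the coefficient of $\hat F_{L'}$ at $h_1\cdots h_m$ receives $p^2w(L)$ from the term $p$, nothing from $\alpha h_i^2$,
and $\omega(J)\sum_{j\ne i}l_{ij}P_{ij}$ from $\omega(J)h_iy_i$.
\end{proof}

Let $k\ge3$. A family of polynomials $f_S\in\Z[l_{ij}]$, indexed by the sets $S\subset[m]$ with $|S|\ge2$, will be called {\it $k$-balanced}
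if each $f_S$ has weight $ke_{[m]}-2e_S$ and
\begin{equation}\label{balance}
\sum_{S\ni i}f_SH_S=0\qquad\text{for each }i\in[m].
\end{equation}

\begin{theorem}\label{balanced}
If $(f_S)$ is $k$-balanced, then $v(L)=12\sum_Sf_S(L)\,w(L_S)$ is a $\Z$-valued $k$-satellitable invariant of type $\frac{km}2+1$
and of colored type $1$. It is a polynomial in the coefficients $c_0$, $c_1$ of $L$ and of its sublinks.
\end{theorem}

\begin{proof}
A satellite can be formed one component at a time, so let $L'$ be as above.
If $i\notin S$, then $f_S(L')=p^kf_S(L)$ and $L'_S=L_S$.
If $i\in S$, then $f_S(L')=p^{k-2}f_S(L)$, and Proposition \ref{w-satellite} applies to $L_S$, with a pattern $J$ that does not depend on $S$.
Hence
\[v(L')=p^kv(L)+12p^{k-2}\omega(J)\sum_{S\ni i}f_S(L)H_S(L)=p^kv(L).\]
The degree of $f_S$ is $\frac{km}2-|S|$, the type of $w(L_S)$ is $|S|+1$, and types add under multiplication.
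By (C4) the jump of $v$ under a self-intersection depends only on linking numbers that are not affected by another self-intersection,
so $v$ is of colored type $1$.
The rest follows from Proposition \ref{integral}.
\end{proof}

\section{Relations among cycle-sums}\label{cycles}

For $m\ge3$ let $\gamma$ be the linking matrix of a closed chain: $\gamma_{ij}=1$ if $j\equiv i\pm1\pmod m$, and $\gamma_{ij}=0$ otherwise.

\begin{proposition}\label{cubic}
For $m=4$, in the notation of Addendum \ref{explicit}, the polynomials
\begin{gather*}
f_{1234}=A-B,\qquad f_{12}=-2(B+C)l_{34}^2,\qquad f_{34}=-2(B+C)l_{12}^2,\\
f_{13}=2(A+C)l_{24}^2,\qquad f_{24}=2(A+C)l_{13}^2,
\end{gather*}
with all other $f_S$ equal to zero, form a $3$-balanced family, and $f_{1234}(\gamma)=1$.
\end{proposition}

\begin{proof}
Each of $A$, $B$, $C$ has weight $e_{[4]}$, so the weights are as required. We have $H_{1234}=2(AB+BC+CA)$.
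Each $i$ belongs to exactly one of $\{1,2\}$, $\{3,4\}$ and to exactly one of $\{1,3\}$, $\{2,4\}$.
So for each $i$ the left hand side of \eqref{balance} is
\[2(A-B)(AB+BC+CA)-2(B+C)A^2+2(A+C)B^2=0.\]
Finally, $A(\gamma)=1$ and $B(\gamma)=0$.
\end{proof}

\begin{proposition}\label{quartic}
For each $m\ge3$ there is a $4$-balanced family with $f_{[m]}(\gamma)=4$.
\end{proposition}

The polynomial $R$ in the following proof is a form of the hyperdeterminantal relations of Holtz and Sturmfels \cite{HS},
written in terms of cycle-sums as in \cite{SZ}.

\begin{proof}
Let $X_S$, where $S\subset[m]$ and $|S|\ge2$, and $t_1,\dots,t_m$ be indeterminates, and let $t^S=\prod_{i\in S}t_i$. Let
\[\D=\sum(-1)^rX_{S_1}\cdots X_{S_r}\,t^{S_1\cup\dots\cup S_r},\qquad G=-\log\D,\]
where the sum is over all unordered collections of $r\ge0$ pairwise disjoint sets.
Regard $G$ as a series in $t_1,t_2,t_3$, and for a nonempty $I\subset\{1,2,3\}$ let $G_I$ be its coefficient at $t^I$.
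Since $\partial G/\partial t_i=-\D^{-1}\partial\D/\partial t_i$, we have $G_I\in\Z[X_S][[t_4,\dots,t_m]]$.
Let $R\in\Z[X_S]$ be the coefficient at $t_4^2\cdots t_m^2$ of
\[G_{123}^2-4G_{12}G_{13}G_{23},\]
and let $f_S$ be the value of $\partial R/\partial X_S$ under the substitution $X=H$.

Let us show that $R$ vanishes under this substitution.
Let $M$ be the matrix with entries $t_il_{ij}$ and zero diagonal.
Decomposing permutations into cycles, we see that $\D$ becomes $\det(1-M)$, and so $G$ becomes $\sum_{n\ge1}\frac1n\tr M^n$.
For distinct $i,j\le3$ let
\[a_{ij}=\sum_{r\ge0}\ \sum_{j_1,\dots,j_r\ge4}l_{ij_1}t_{j_1}l_{j_1j_2}\cdots t_{j_r}l_{j_rj},\]
with the convention that the diagonal entries $l_{ss}$ are zero. Clearly $a_{ij}=a_{ji}$.
Now $G_I$ counts, up to a shift of the starting point, the closed walks that visit each element of $I$ once and avoid $\{1,2,3\}\but I$.
Hence $G_{ij}=a_{ij}^2$ and $G_{123}=2a_{12}a_{13}a_{23}$, and therefore $R(H)=0$.

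If $X_S$ is given the multidegree $e_S$, then $R$ is homogeneous of multidegree $2e_{[m]}$.
So $f_S$ has weight $4e_{[m]}-2e_S$, and by Euler's formula $\sum_{S\ni i}f_SH_S=2R(H)=0$.

Finally, $\partial G/\partial X_{[m]}=t_1\cdots t_m/\D$. Hence $f_{[m]}$ is the coefficient at $t_4\cdots t_m$ of
$4a_{12}a_{13}a_{23}/\D_0$, where $\D_0=\D|_{t_1=t_2=t_3=0}$ has constant term $1$.
For the matrix $\gamma$ we have $a_{12}=a_{23}=1$ and $a_{13}=t_4\cdots t_m+(\text{terms of higher degree})$. So $f_{[m]}(\gamma)=4$.
\end{proof}

For $m=3$ we have $R=X_{123}^2-4X_{12}X_{13}X_{23}$, and by \eqref{melikhov} the resulting invariant is $48\,\bbo$.

For $k,m\ge3$ with $km$ even we can now define $v_{m,k}$ by applying Theorem \ref{balanced} to the following $k$-balanced family:
\begin{itemize}
\item if $k=3$, that of Proposition \ref{cubic}, extended by zero and multiplied by $(l_{56}l_{78}\cdots l_{m-1,m})^3$;
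\item if $k$ is even, that of Proposition \ref{quartic} multiplied by $(l_{12}l_{23}\cdots l_{m1})^{(k-4)/2}$;
\item if $k\ge5$ is odd, that of Proposition \ref{quartic} multiplied by $(l_{12}l_{34}\cdots l_{m-1,m})^{k-4}$.
\end{itemize}
Let us note that $f_{[m]}(\gamma)\ne0$ whenever $k\ge4$ or $m=4$.

\section{Twisted chains}\label{chains}

Melikhov observed that $\omega$ detects a full twist of a closed chain, although the proper sublinks do not \cite[Proposition 1.20]{Me}.
For $m\ge4$ such chains have $\lambda=0$, so the twist is invisible to $\bbo$.
We get around this by threading an unknot through all the rings and doing surgery on it.

\begin{proposition}\label{pairs}
For each $m\ge3$ there are $m$-component links $L_n$, $L'_n$, $n\ge0$, such that

(a) the corresponding proper sublinks of $L_n$ and $L'_n$ are isotopic;

(b) both links have linking numbers $\gamma_{ij}+n$;

(c) $L_0$ and $L'_0$ differ by one self-intersection of the first component, and $\omega(L'_0)-\omega(L_0)=\pm1$;

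(d) $\omega(L'_n)\ne\omega(L_n)$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
Let $N=S^1\times D^2\subset S^3$ be an unknotted solid torus with core $K_0$.
Let $D_1,\dots,D_m$ be meridional disks in their cyclic order, and let $N_i$ be the ball between $D_i$ and $D_{i+1}$ (indices modulo $m$).
Choose a link $L=(K_1,\dots,K_m)$ disjoint from $K_0$ so that $K_i$ lies in the interior of the ball $N_{i-1}\cup N_i$,
meets $D_i$ transversely in two points, and has linking number $1$ with $K_0$ and with the next component of $L$ in the cyclic order.
(Start from small circles and add clasps inside the $N_i$.)
Non-consecutive components lie in disjoint open balls, so the linking matrix of $L$ is $\gamma$.

Let $\tau_i$ be the full twist of $N$ which is supported in a thin neighborhood of $D_i$ and rotates the meridional disks about their centers.
Set $L'=\tau_1(L)$.
Let $L_n$ and $L'_n$ be the images of $L$ and $L'$ under $(-1/n)$-surgery on $K_0$, that is, under $n$ right-handed full twists along a disk
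spanning $K_0$. In particular, $L_0=L$ and $L'_0=L'$.

(a) The $\tau_i$ are isotopic to one another through diffeomorphisms of $N$ that fix $K_0$.
So $K_0\cup L'$ is isotopic to $K_0\cup\tau_i(L)$ for each $i$.
But $\tau_i$ fixes $K_0$ and every $K_j$ with $j\ne i$.
Hence $K_0\cup L$ and $K_0\cup L'$ become isotopic when the component with index $i\ge1$ is deleted, and they stay so after the surgery.

(b) The surgery adds $n\lk(K_i,K_0)\lk(K_j,K_0)=n$ to $l_{ij}$. By (a) the linking numbers of $L'_n$ are those of $L_n$.

(c) $L'$ differs from $L$ by a full twist of two oppositely oriented strands of $K_1$, and one crossing change undoes it.
The smoothed lobes are the two halves of $K_1$, which lie in $N_1$ and in $N_m$.
Among $K_2,\dots,K_m$ the first lobe links only $K_2$ and the second only $K_m$, each with linking number $1$.
So the sum in (C4) has exactly one nonzero term, and this term is $1$.

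(d) It is well known that a finite type invariant is polynomial along a sequence of full twists (cf.\ \cite{Tr}).
Indeed, the full twist $\theta$ is a pure braid, so $\theta-1$ is a signed sum of singular braids with one double point.
Hence the $r$th finite difference of $\omega(L_n)$ in $n$ is a signed sum of values of $\omega$ on singular links with $r$ double points,
and vanishes for $r>m+1$. The same applies to $L'_n$.
Thus $\omega(L'_n)-\omega(L_n)$ is a polynomial in $n$, and it is nonzero by (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjecture}]
By \eqref{w-omega}, \eqref{melikhov} and Proposition \ref{pairs}(a)
\[\bbo(L'_n)-\bbo(L_n)=\lambda(L_n)\big(\omega(L'_n)-\omega(L_n)\big).\]
For large $n$ both factors are nonzero by Proposition \ref{pairs}(b,d).
\end{proof}

\begin{corollary}\label{nontrivial}
The invariants $v=v_{m,k}$ of \S\ref{cycles} satisfy (iii) and (iv) of Addendum \ref{properties}.
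\end{corollary}

\begin{proof}
Let $k\ge4$ or $m=4$. As before,
\[v(L'_n)-v(L_n)=12f_{[m]}(L_n)\big(\omega(L'_n)-\omega(L_n)\big),\]
which is nonzero for $n=0$. This proves (iv), and shows that some self-intersection of $K_1$ changes $v$.
The latter is also true for $k=3$ and $m\ge6$: add distant Hopf links to the $4$-component links $L_0$ and $L_0'$.

We deduce (iii) as in \cite[Proposition 11.6]{Me}.
By (C4) the jump of $v$ under a self-intersection of $K_1$ is a homogeneous polynomial of degree $km/2$
in the numbers $l_{1'j}$, $l_{1''j}$ and $l_{ij}$, where $i,j\ge2$. We have just seen that it is nonzero, so let us fix one of its monomials.
Take a singular link with one self-intersection of $K_1$, and for each factor of the monomial add a double point between the two curves involved.
The value of $v$ on the resulting singular link is the coefficient of the monomial times the product of the factorials of its exponents,
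so it is nonzero.
But all link homotopy invariants and all invariants of type $km/2$ vanish on this singular link.
\end{proof}

\section{Cabling and the Kontsevich integral}\label{kontsevich}

Let $\A$ be the completed $\Q$-vector space of chord diagrams on $m$ oriented circles modulo the $4$-term relations,
or equivalently of Jacobi diagrams modulo the STU relations; see \cite{CDM}.
Let $\Theta_i\colon\A\to\A$ insert an isolated chord on the $i$th circle.

From now on a {\it diagram} is a vertex-oriented unitrivalent graph whose univalent vertices ({\it legs}) are colored by elements of $[m]$
and whose every component has a leg. Its degree is half the number of its vertices.
The {\it strut} $s_{ij}$ is a single edge with legs $i$ and $j$.
Let $\B$ be the completed space of diagrams modulo the antisymmetry, IHX and link relations.
A {\it link relation} is given by a diagram with a distinguished leg of some color $i$. It says that the sum of the diagrams
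obtained by attaching this leg next to each of the other legs of color $i$ is zero.
Averaging over all ways of placing the legs on the circles gives an isomorphism $\chi\colon\B\to\A$ \cite[Theorem 3]{BGRT}.
We use it to regard a functional $W$ on $\A$ as a functional on diagrams.
Let $\psi_{i,p}\colon\A\to\A$ multiply $\chi(D)$ by $p^{r}$ if $D$ has $r$ legs of color $i$.

We need the following properties of the Kontsevich integral $Z$ of framed links, normalized as in \cite{BLT}.

\begin{enumerate}
\item[(Z1)] The values of $Z$ span $\A$ modulo terms of degree $>n$, for each $n$.
The type $n$ invariants of unframed links are precisely the compositions $WZ$, where $W$ is a linear functional that vanishes in degrees $>n$
and satisfies $W\Theta_i=0$ for all $i$ \cite{LM}, \cite{CDM}.
\item[(Z2)] For a zero-framed link, $\chi^{-1}Z(L)$ equals $\exp\big(\sum_{i<j}l_{ij}s_{ij}\big)$ modulo diagrams with trivalent vertices,
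the product being the disjoint union (see \cite{BGRT}).
\item[(Z3)] Let $L'$ be obtained from a framed link $L$ by replacing $K_i$ with its $(p,q)$-cable relative to the framing, where $p\ge1$.
Then $Z(L')=e^{c\Theta_i}\psi_{i,p}\,e^{q\Theta_i/2p}Z(L)$, where $c\in\Q$ depends on the framing of the cable
\cite[Theorem 1]{BLT}, \cite[\S9.3]{CDM}; see \cite{KSA}, \cite[\S9.2]{CDM} for the description of $\psi_{i,p}$ in terms of legs.
Reversing $K_i$ changes $Z$ by $\psi_{i,-1}$.
\end{enumerate}

The next statement is an exact version of \cite[Theorem 12.3]{Me}, which deals with symbols.

\begin{proposition}\label{criterion}
A finite type invariant $v=WZ$ is $k$-cableable if and only if $W$ vanishes on all diagrams except those with exactly $k$ legs of each color.
\end{proposition}

\begin{proof}
We have $We^{c\Theta_i}=W$ for all $c$. If the condition on $W$ holds, then also $W\psi_{i,p}=p^kW$, and $v$ is $k$-cableable by (Z3).

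Conversely, let $v$ be $k$-cableable. By (Z3) with $(p,q)=(2,1)$ the functionals $W\psi_{i,2}\,e^{\Theta_i/4}$ and $2^kW$ agree
on $Z(L)$ for every framed link $L$. By (Z1) they are equal.
Hence $W\psi_{i,2}=2^kWe^{-\Theta_i/4}=2^kW$. So $(2^r-2^k)W(D)=0$ if $D$ has $r$ legs of color $i$.
\end{proof}

\begin{corollary}\label{struts}
If $v=WZ$ is a $k$-cableable invariant of type $n$ which is not a polynomial in the $l_{ij}$, then $W(D)\ne0$ for some diagram $D$ with
$k$ legs of each color and $t\ge1$ trivalent vertices. Here $t\equiv km\pmod2$ and $km+t\le2n$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{criterion} with (Z2), and note that $D$ has degree $(km+t)/2$.
\end{proof}

In \S\ref{three} and \S\ref{odd} it will be convenient to sum over the struts.
Let $W$ be a functional on diagrams that vanishes in high degrees, and let $l_{ij}=l_{ji}$, including the $l_{ii}$, be indeterminates.
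For a diagram $D$ without struts let
\[\langle D\rangle=W\Big(D\sqcup\exp\Big(\tfrac12\sum_{i,j}l_{ij}s_{ij}\Big)\Big)\in\Q[l_{ij}].\]
These polynomials determine $W$. The link relations take the form
\begin{equation}\label{link}
\sum_jl_{ij}\langle G_{ij}\rangle+\langle G'\rangle=0.
\end{equation}
Here $G$ has a distinguished leg of color $i$ and has no struts, except possibly the component of this leg.
The diagram $G_{ij}$ is obtained by replacing the distinguished leg with a {\it fork}, that is, a trivalent vertex with two legs, colored $i$ and $j$.
Finally, $G'$ is the sum of the attachments of the distinguished leg next to the other legs of color $i$ in $G$.

\section{Exponents at most two}\label{small}

By a {\it spine} of a diagram we mean an embedded path that joins two legs of the same color and passes through at least one trivalent vertex.
Its {\it length} is the number of these vertices.

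\begin{lemma}\label{marks}
Let $D$ have two legs of each color and at least one trivalent vertex. Then $D$ is equal in $\B$ to a diagram that has a spine
and two legs of each color.
\end{lemma}

\begin{proof}
For each $i$ glue the two legs of color $i$ together and mark the resulting point by $i$.
We get a vertex-oriented trivalent graph, possibly with circle components, with $m$ marks on its edges. Cutting at the marks recovers $D$.

Suppose that the mark $i$ is next to a vertex on one of the three half-edges at this vertex.
Detach one of the other two half-edges and make it the distinguished leg of color $i$.
The resulting link relation has two terms, in which the half-edge is attached on the two sides of the mark.
It says that the mark can be transferred to the third half-edge, with the cyclic order at the vertex unchanged.
Thus marks can be moved across vertices, one at a time.

Let $\Gamma$ be a component of the graph that has a vertex. It contains a mark, since every component of $D$ has a leg.
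Choose an embedded cycle in $\Gamma$ and an edge that meets the cycle but does not belong to it.
Move all marks of $\Gamma$ to this edge, and then move one of them to the cycle. After cutting, the cycle becomes a spine.
\end{proof}

Let $D$ have two legs of each color and a spine of length $n$ between the legs of color $i$.
Changing the sign of $D$ if necessary, we assume that all $n$ half-edges approach the spine from the same side.
Let $\bar D$ be the average of the $n!$ diagrams obtained by permuting these half-edges along the spine.
Let $E$ be obtained from $D$ by deleting the spine and turning these half-edges into legs of color $i$.
Let $B_n$ be the Bernoulli numbers, defined by $\frac x{e^x-1}=\sum_nB_n\frac{x^n}{n!}$.

\begin{lemma}\label{bernoulli}
The part of $\chi^{-1}\Theta_i\chi(E)$ with two legs of color $i$ equals $\pm B_n\bar D$.
\end{lemma}

\begin{proof}
Only the $i$th circle is involved. In $\Theta_i\chi(E)$ it carries the word $c^2y^n$, where $c$ stands for either end of the new chord
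and $y^n$ for the symmetrized legs of $E$.
Let $\mathfrak f$ be the free Lie algebra on $c$ and $y$.
Let $\pi$ be the inverse of the symmetrization map $S(\mathfrak f)\to U(\mathfrak f)$, followed by the projection to the quotient of
$S^2(\mathfrak f)$ by the relations
\[[a,b]\cdot d+b\cdot[a,d]=0.\]
After polarization Lie monomials correspond to rooted trees, the relation $ab-ba=[a,b]$ to the STU relation, symmetrization to $\chi$,
and the displayed relations to link relations. So it suffices to compute $\pi(c^2y^n)$.

Write $e^{tc}e^y=e^u$, where $u=u(t)$ is a Lie series. Then $\pi(e^u)=\frac12u\cdot u$.
By the formula for the derivative of the exponential,
\[\frac{du}{dt}=\frac{\ad u}{e^{\ad u}-1}\,c.\]
Since $u\cdot[u,a]=0$ for all $a$, we get $\frac d{dt}\pi(e^u)=u\cdot\frac{du}{dt}=u\cdot c$.
Differentiating once more at $t=0$, we obtain
\[\pi(c^2e^y)=\Big(\frac{\ad y}{e^{\ad y}-1}\,c\Big)\cdot c,\qquad\text{that is,}\qquad\pi(c^2y^n)=B_n\big((\ad y)^nc\big)\cdot c.\]
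When the two letters $c$ are joined by the chord, the two trees on the right merge into a path between two legs of color $i$,
with the $n$ letters $y$ attached to it. This gives $\pm\bar D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $v=WZ$ be $k$-cableable. By Corollary \ref{struts} it suffices to show that $W(D)=0$ whenever $D$ has $k$ legs of each color and
a trivalent vertex.

For $k=0$ there are no such diagrams.
Let $k=1$. Some leg of $D$, say of color $i$, is adjacent to a trivalent vertex.
Detach another half-edge from this vertex and make it the distinguished leg of color $i$. The resulting link relation reads $D=0$.

Let $k=2$. By Lemma \ref{marks} we may assume that $D$ has a spine, and we argue by induction on its length $n\ge1$.
By the IHX relation, interchanging two consecutive half-edges along the spine changes $D$ by a diagram with a spine of length $n-1$.
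(For $n=1$ there is nothing to interchange.) Hence $W(D)=W(\bar D)$.

If $n$ is odd, then reading the spine backwards reverses the orientations of its $n$ vertices and so takes $\bar D$ to $-\bar D$. Thus $\bar D=0$.
If $n$ is even, then by Proposition \ref{criterion} and Lemma \ref{bernoulli}
\[0=W\Theta_i\chi(E)=\pm B_nW(\bar D).\]
Since $B_n\ne0$ for even $n$, we again get $W(\bar D)=0$.
\end{proof}

\section{Three-component links}\label{three}

Let $Y_{abc}$ be the tree with one trivalent vertex and legs $a,b,c$ in this cyclic order.

\begin{proof}[Proof of Theorem \ref{main}(d)]
Let $m=3$. By Corollary \ref{struts} it suffices to show, for every functional $W$ on $\B$ vanishing in high degrees, that $\langle D\rangle=0$
whenever $D$ has no struts and has $1$ or $3$ trivalent vertices.

By antisymmetry we may discard the diagrams with a loop edge, and also the theta graph with one leg.
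By the IHX relation a triangle with legs $a,b,c$ equals $\pm\frac12Y^\circ_{abc}$, where $Y^\circ_{abc}$ is $Y_{abc}$ with a bubble
inserted in any one edge. Both $Y_{abc}$ and $Y^\circ_{abc}$ are alternating in $a,b,c$.
So the connected diagrams to be considered are $Y_{123}$, $Y^\circ_{123}$ and the trees with five legs.

Apply \eqref{link} to the strut $G=s_{31}$, with the leg of color $1$ distinguished. We get $l_{12}\langle Y_{123}\rangle=0$.
The same strut with a bubble gives $l_{12}\langle Y^\circ_{123}\rangle=0$. Thus $\langle Y_{123}\rangle=\langle Y^\circ_{123}\rangle=0$.

A tree with five legs has two forks and a middle leg.
Let us identify the colors with a basis $\xi_1,\xi_2,\xi_3$ of a vector space over the field $\Q(l_{ij})$, and extend $\langle\,\cdot\,\rangle$
multilinearly to trees colored by vectors.
If $G$ is a tree with four legs, then $G'$ consists of connected diagrams with three legs and one cycle, so $\langle G'\rangle=0$.
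Hence by \eqref{link} we get zero on every five-legged tree that has a fork colored by $\xi_i$ and $\sum_jl_{ij}\xi_j$. Let
\[\zeta=\xi_1/l_{23}+\xi_2/l_{13}+\xi_3/l_{12}.\]
For each $i$ the bivector $\xi_i\wedge\sum_jl_{ij}\xi_j$ is a nonzero multiple of $\xi_i\wedge\zeta$.
So we get zero whenever $\zeta$ colors a leg of a fork, and then by the IHX relation also when it colors the middle leg.
As $\xi_1,\xi_2,\zeta$ is a basis, we are left with the trees in which both forks are colored by $\xi_1$ and $\xi_2$.
These vanish by antisymmetry at the middle vertex.

Finally, a disconnected $D$ has a component with just one trivalent vertex, so we may assume that $D=Y_{123}\sqcup D'$.
Apply \eqref{link} to $G=s_{31}\sqcup D'$. It expresses $l_{12}\langle D\rangle$ through diagrams without struts that have
three trivalent vertices and fewer components than $D$. By induction $\langle D\rangle=0$.
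\end{proof}

\section{The odd case}\label{odd}

Let us consider families $U=(U_{abc})$ of polynomials in the $l_{ij}$, $i\ne j$, that are alternating in $a,b,c\in[m]$ and satisfy
\begin{equation}\label{lin}
\sum_{c\ne b}U_{abc}\,l_{bc}=0\qquad\text{for all }a\ne b.
\end{equation}
We say that $U$ has weight $\kappa\in\Z^m$ if each $U_{abc}$ has weight $\kappa-e_a-e_b-e_c$.
Mellor and Thurston \cite{MT} showed that nonzero solutions exist for $m\ge9$ and do not exist for $m\le5$, and Lin \cite{Lin} found some for $m=6$.
We need to control their weights, so we include a derivation.

\begin{lemma}\label{six}
For $m=6$ the system \eqref{lin} has a nonzero solution of weight $(4,4,4,5,5,5)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the $30\times20$ matrix of the system, with rows indexed by the pairs $(a,b)$, $a\ne b$, and columns by the $3$-element sets $S$.
Let $\rho$ be the $12\times30$ matrix sending $(V_{ab})$ to the six sums $\sum_bV_{ab}$ and the six sums $\sum_al_{ab}V_{ab}$.
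Since $U$ is alternating, $\rho\phi=0$.

If the rows of $\rho$ are dependent at a point $(l_{ij})\in\mathbb C^{15}$, then $\alpha_a=\beta_bl_{ab}$ for all $a\ne b$ and some
$\alpha,\beta\in\mathbb C^6$ with $\beta\ne0$.
If all $\beta_b\ne0$, such points depend on at most $12$ parameters.
If $\beta_b=0\ne\beta_c$, then $l_{ac}=0$ for the four indices $a\ne b,c$.
So these points form a set of codimension at least $3$. Hence $\rho$ has rank $12$, and its maximal minors have no common factor.

At the point $\gamma$ the system reads $U_{a,b-1,b}=U_{a,b,b+1}$ for $b\ne a$.
Starting from $U_{a,a,a+1}=0$, we find that $U$ vanishes on every triple containing two consecutive indices,
that is, on all triples but $135$ and $246$.
So the other $18$ columns of $\phi$ are independent. Over the field $\Q(l_{ij})$ it follows that $\phi$ has rank $18$ and its image is $\ker\rho$.

Let us delete the column $135$. For each set $I$ of $18$ rows, Cramer's rule gives a solution $U^I$ with $U^I_{135}=0$.
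For $S\ne135$ its component $U^I_S$ is, up to a sign depending on $S$, the minor of $\phi$ in the rows $I$ and the columns other than $135$ and $S$.
These $18$ columns are either dependent or form a basis of $\ker\rho$.
The Pl\"ucker coordinates of $\ker\rho$ are proportional to $\epsilon_I\rho_I$, where $\rho_I$ is the minor of $\rho$ in the columns not in $I$
and $\epsilon_I=\pm1$ depends only on $I$.
Hence there are $U_S\in\Q(l_{ij})$ such that $U^I_S=\epsilon_I\rho_IU_S$ for all $I$.
Then $U$ is a solution, and $U_{246}\ne0$. The denominator of $U_S$ divides every $\rho_I$, so $U_S$ is a polynomial.

The entry of $\phi$ in the row $(a,b)$ and the column $S$ has weight $e_S-e_a$. The sum of all twenty $e_S$ is $10e_{[6]}$.
So $U^I_S$ has weight $10e_{[6]}-e_{135}-e_S-\sum_{(a,b)\in I}e_a$.
The entry of $\rho$ in the column $(a,b)$ has weight $e_a-e_r$ in the $r$th row of the first kind, and $e_a+e_r$ in the $r$th row of the second kind.
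So $\rho_I$ has weight $\sum_{(a,b)\notin I}e_a$.
The sum of the $e_a$ over all $30$ pairs is $5e_{[6]}$. Therefore $U$ has weight $5e_{[6]}-e_{135}$, and it remains to renumber the indices.
\end{proof}

\begin{lemma}\label{seven}
For all odd $m\ge7$ and odd $k\ge5$ the system \eqref{lin} has a nonzero solution of weight $ke_{[m]}$.
\end{lemma}

\begin{proof}
Let us view the solution of Lemma \ref{six} as an alternating trilinear form on the space with basis $\xi_1,\dots,\xi_6$.
Then \eqref{lin} says that $U\big(\,\cdot\,,\xi_b,\sum_{c\ne b}l_{bc}\xi_c\big)=0$ for each $b$.
Replace each $l_{ab}$ in $U$ by $l_{ab}-tl_{a7}l_{b7}$, and define the components with the index $7$ by setting $\xi_7=-t\sum_{c\le6}l_{c7}\xi_c$.
For $b\le6$ we have
\[\sum_{c\le7,\ c\ne b}l_{bc}\xi_c\equiv\sum_{c\le6,\ c\ne b}(l_{bc}-tl_{b7}l_{c7})\,\xi_c\pmod{\xi_b},\]
and $\xi_7$ is proportional to $\sum_{c\le6}l_{7c}\xi_c$. So we obtain a solution for $m=7$, depending polynomially on $t$.
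If $t$ is given the weight $-2e_7$, it has weight $(4,4,4,5,5,5,0)$.

Its coefficient at $t$ is therefore a solution of weight $(4,4,4,5,5,5,2)$.
It is nonzero, since its components with indices $a,b,7$ are $-\sum_cl_{c7}U_{abc}$.
Let us extend it by zero to $m$ indices and multiply it by
\[l_{17}l_{27}l_{37}\,(l_{89}l_{10,11}\cdots l_{m-1,m})^5\,(l_{12}l_{23}\cdots l_{m1})^{(k-5)/2}.\]
The result has weight $ke_{[m]}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Let $U$ be given by Lemma \ref{seven}.
Let us define $W$ by $\langle Y_{abc}\rangle=U_{abc}$ and $\langle D\rangle=0$ for all other diagrams $D$ without struts.
The antisymmetry and IHX relations clearly hold. The relation \eqref{link} has to be checked only when $G$ is a strut, and then it follows from \eqref{lin}.
So $W$ is a nonzero functional on $\B$. It is supported on diagrams of degree $\frac{km+1}2$ with $k$ legs of each color.

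Since $U$ is alternating and does not involve the $l_{ii}$, $W$ vanishes on every diagram in which some component has a cycle
or two legs of the same color.
If a chord has both ends on the same circle, then $\chi^{-1}$ takes the chord diagram to a combination of such diagrams,
because $\chi^{-1}$ only merges ends lying on the same circle by means of trees (cf.\ \cite{BN}).
So $W$ vanishes on all chord diagrams containing such a chord.
In particular $W\Theta_i=0$, and by (Z1) $v=WZ$ is a nonzero invariant of type $\frac{km+1}2$.
The change of $Z$ under a self-intersection also consists of such chord diagrams, so $v$ is invariant under link homotopy.

By Proposition \ref{criterion}, $v$ is $k$-cableable. By Example \ref{reverse}, $v(-L)=-v(L)$.
Since $L$ and $-L$ have the same linking numbers, $v$ is essential. Together with \eqref{lower} this gives $n(m,k)=\frac{km+1}2$.

A $(p_1,\dots,p_m)$-satellite with all $p_i\ne0$ is link homotopic to a cabling with the same $p_i$.
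If some $p_i=0$, it is link homotopic to a link with a split unknotted component.
Replacing this component by its $(2,1)$-cable preserves the link and multiplies $v$ by $2^k$, so $v$ vanishes on it.
Thus $v$ is $k$-satellitable.

Finally, the free abelian group on $m$-component links is finitely generated modulo the singular links with any given number of double points.
Hence the values of $v$ have a common denominator, and a nonzero multiple $v_{m,k}$ of $v$ is $\Z$-valued.
\end{proof}

\end{document}
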